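\documentclass[preprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{How Wrong Can Instruction Sets Be? CHSH Is the Strongest Singlet Experiment with Independent Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that no experiment made of independently chosen spin measurements on a singlet gives more evidence per trial against local realism than the CHSH experiment, whatever the number of settings, and that CHSH is the only optimum. This settles, for independent settings, a conjecture of van Dam, Gill, and Gr\"unwald. Equivalently, $0.0463$ bits of measurement dependence let instruction sets reproduce every such experiment exactly. This constant is sharp; the previous general bound was $0.0663$ bits.
\end{abstract}

\maketitle

\noindent In their study of the statistical strength of Bell experiments, van Dam, Gill, and Gr\"unwald write \cite[Conjecture 3]{vDGG}:
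\begin{quote}
The best experiment with the Bell singlet state is the CHSH experiment.
\end{quote}
Here CHSH is the experiment of Clauser, Horne, Shimony, and Holt \cite{CHSH}, and ``best'' means farthest, in relative entropy per trial, from the nearest locally real model. Gill later returned to the matter \cite[Sec. 5]{Gill}:
\begin{quote}
Is the CHSH experiment the best possible experiment with two maximally entangled qubits? This seemed a very good conjecture till quite recently. However the conjecture certainly needs modification now, as I will explain.
\end{quote}
With Barbieri he had found numerically that a ``ladder'' experiment with more settings beats CHSH when Alice and Bob correlate their choices, but loses when all setting pairs are equally likely. He therefore added the condition that the settings be uncorrelated. We will show that under this condition the answer to his question is yes.

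The question bears directly on the recent review \cite{review} by Stuckey, McDevitt, and Silberstein of Lad's book \cite{Lad}. They show that Lad's simulation of the Mermin device \cite{Mermin} is a distribution of Mermin's ``instruction sets,'' so that it cannot agree with quantum mechanics (QM). They also show by example that instruction sets can agree with QM if they are correlated with the settings (``superdeterminism''). Both observations concern one device with three settings. We find the sharp quantitative form of both over all such devices: the largest possible discrepancy between QM and the best instruction sets, and the largest amount of superdeterminism ever needed to remove it.

The closest earlier results are due to Hall and to Hall and Branciard. Hall's model \cite{Hall2010,Hall2011} reproduces any singlet spin experiment with at most $0.0663$ bits of mutual information between the settings and the hidden variable, a measure proposed by Barrett and Gisin \cite{BG}. This is the best general upper bound we know of, even for independent settings. Hall and Branciard \cite{HB} showed that the CHSH experiment needs exactly $0.0463$ bits, and that biasing the two independent binary choices does not raise the cost of a given CHSH value. More recent work gives lower bounds on statistical strength from Bell witnesses \cite{Gao}, and exact costs for GHZ states in a different measure \cite{Alai}. What was missing is a sharp upper bound valid for arbitrary directions, probabilities, and numbers of settings.

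Let us first be clear about what is not claimed. We treat one singlet per trial, with spin measurements or noisy versions of them. We do not treat general many-outcome POVMs. Gill phrases his amended conjecture for experiments with two settings and two outcomes per party, which could be read as including partially entangled states; our result covers other states only when the outcomes are unbiased. Finally, we allow any kind of correlation between instruction sets and settings. If the hidden variable must act on the two settings separately, CHSH already costs $0.080$ bits \cite{HB}.

We begin with the Mermin device. Alice and Bob each choose at random one of three coplanar magnet directions $120^\circ$ apart, and each sees red (R) or green (G) with equal probability. Bob's color convention is opposite to Alice's. QM then gives:
\begin{enumerate}
\item[Fact 1.] Equal settings always produce equal colors.
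\item[Fact 2.] Unequal settings produce equal colors with probability $\frac14$.
\end{enumerate}
A shared instruction set such as RRG, which fixes a color for each setting in advance, accounts for Fact 1. But it gives equal colors for at least $\frac13$ of the unequal setting pairs, contrary to Fact 2.

Now let the device be arbitrary. Alice has finitely many settings, each carrying a unit vector $x\in\mathbb{R}^N$ with $N\ge2$, and Bob has finitely many, each carrying a unit vector $y$. They choose with any positive probabilities they like, \textit{independently of each other}. We write $\langle\cdot\rangle$ for the average over their choices, and
\[
c=x\cdot y=\cos\theta,\qquad 0\le\theta\le\pi .
\]
In the quantum distribution $Q_{xy}$ each color is equally likely on each side, and the two colors differ with probability
\begin{equation}
p=\sin^2(\theta/2). \label{eq:QM}
\end{equation}
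Spin measurements on a singlet are the case $N=3$.

An instruction set assigns a color to every setting of Alice and every setting of Bob. A distribution $\rho$ of instruction sets, independent of the settings, predicts a distribution $P^\rho_{xy}$ for the two colors. Every locally real model has this form, since local randomness can be included in the instruction set. The statistical strength of the device \cite{vDGG} is
\begin{equation}
S=\min_\rho\,\big\langle D(Q_{xy}\,\|\,P^\rho_{xy})\big\rangle , \label{eq:S}
\end{equation}
where $D$ is relative entropy. It is the rate per trial at which evidence accumulates against the best locally real model. We use natural logarithms unless bits are specified, and for two outcomes we write
\[
d(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}.
\]

Call a device a \textit{CHSH device} if Alice's vectors lie along two perpendicular axes, Bob's lie along the two axes that bisect hers, and each party uses each of their axes with total probability $\frac12$. Here is our result.
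\begin{quote}
\textbf{Theorem.} Every device with independently chosen settings satisfies
\begin{equation}
S\le K:=d\!\left(\sin^2\frac\pi8,\frac14\right)\approx0.0320746\quad(0.0463\text{ bits}), \label{eq:main}
\end{equation}
with equality if and only if it is a CHSH device.
\end{quote}

For comparison, the Mermin device has $S=\frac23 d(\frac14,\frac13)$, or $0.0158$ bits \cite{vDGG}. Lad's simulation does worse than the best instruction sets. The counts recovered in Ref.~\cite{review} match weight $\frac1{16}$ on RRR and GGG together, which gives agreement $\frac1{16}+\frac{15}{16}\cdot\frac13=\frac38$ for unequal settings, rather than $\frac13$.

The link with superdeterminism is the following known equivalence, proved in the language of contextuality by Grudka et al.~\cite{Grudka}.
\begin{enumerate}
\item[Fact 3.] Among all setting-dependent distributions $\rho_{xy}$ of instruction sets that reproduce every $Q_{xy}$ exactly, the least mutual information $I$ between the instruction set and the setting pair equals $S$.
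\end{enumerate}
Indeed, $I=\langle D(\rho_{xy}\|\bar\rho)\rangle$ with $\bar\rho=\langle\rho_{xy}\rangle$. Passing from instruction sets to the two colors they prescribe cannot increase relative entropy, so $I\ge S$. Conversely, take an optimal $\rho$ in Eq.~(\ref{eq:S}) and reweight it as in Hall's model \cite{Hall2010}:
\begin{equation}
\rho_{xy}(\lambda)=\rho(\lambda)\,\frac{Q_{xy}(o)}{P^\rho_{xy}(o)} , \label{eq:reweight}
\end{equation}
where $o$ is the color pair that the instruction set $\lambda$ prescribes at $(x,y)$. This reproduces $Q_{xy}$, and $I=\langle D(\rho_{xy}\|\rho)\rangle-D(\bar\rho\|\rho)\le S$. So the Theorem also says that $0.0463$ bits is the exact worst-case cost of superdeterminism.

That CHSH attains $K$ is also known \cite{vDGG}. We recall the argument because it shows why independence is needed. Following Braunstein and Caves \cite{BC}, take coplanar directions at angles $j\pi/(2n)$ for $j=0,\dots,2n-1$, with even $j$ for Alice and odd $j$ for Bob. Use the $2n-1$ neighboring pairs and the pair $(0,2n-1)$ equally often. Count a failure when neighbors disagree or the last pair agrees. QM fails with probability $\sin^2(\pi/4n)$, while every instruction set fails on at least one of the $2n$ pairs. Recording only success or failure gives
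\begin{equation}
S\ge d\!\left(\sin^2\frac{\pi}{4n},\frac1{2n}\right). \label{eq:chain}
\end{equation}
For $n=2$ all four pairs occur, the settings are independent, and the bound is $K$. Any CHSH device reduces to this one by local relabeling of settings and colors. For $n=4$ the settings are correlated and the bound is $0.0662$ bits, nearly Hall's $0.0663$. Thus Hall's bound can hardly be improved at all without using independence.

We now prove the upper bound by constructing suitable instruction sets. In Bell's model \cite{Bell}, known in higher dimensions as hyperplane rounding \cite{GW}, both particles carry the same standard Gaussian vector $\lambda\in\mathbb{R}^N$. A detector pointing along $x$ flashes R if $\lambda\cdot x>0$ and G otherwise. The colors differ with probability $\theta/\pi$, so a setting pair contributes
\begin{equation}
F(u)=d\!\left(\sin^2\frac\theta2,\frac\theta\pi\right),\qquad u=c^2 . \label{eq:F}
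\end{equation}
(This depends only on $u$ because it is unchanged by $\theta\to\pi-\theta$.) We have $F(\frac12)=K$, but $F$ exceeds $K$ at $\theta=\pi/8$, for example, so this model alone is not enough.

The idea of the proof is that $F$ lies below its tangent at $u=\frac12$, so Bell's model suffices whenever $\langle c^2\rangle\le\frac12$. Independent choices can have $\langle c^2\rangle>\frac12$ only if Alice and Bob both favor some axis. The source can then favor that axis too, and we will show that it gains more from this than they do.

Accordingly, fix a unit vector $e$ and a number $0\le\kappa\le\frac13$, and multiply the Gaussian density of $\lambda$ by
\begin{equation}
1+\kappa\big[(\lambda\cdot e)^2-1\big]. \label{eq:tilt}
\end{equation}
This factor is positive, even in $\lambda$, and has mean one. It therefore defines a distribution $\rho$ of instruction sets with unbiased colors, and equal directions still give equal colors. For a given setting pair choose orthonormal vectors $m,n$ such that
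\[
x=m\cos\tfrac\theta2+n\sin\tfrac\theta2,\qquad y=m\cos\tfrac\theta2-n\sin\tfrac\theta2 ,
\]
and put
\[
e_m=e\cdot m,\qquad e_n=e\cdot n,\qquad z=e_m^2-e_n^2,\qquad r=e_m^2+e_n^2 .
\]
Note that $|z|\le r\le1$.
\begin{enumerate}
\item[Fact 4.] With the distribution (\ref{eq:tilt}), the colors differ with probability
\[
q=\frac{\theta-\kappa z\sin\theta}{\pi},
\]
and hence $D(Q_{xy}\|P^\rho_{xy})=d(p,q)$.
\end{enumerate}
To see this, let $\varphi$ be the polar angle of the projection of $\lambda$ onto the $(m,n)$ plane. For a standard Gaussian vector, $\varphi$ is uniform, the squared length of the projection has mean $2$, and the angle, length, and perpendicular component are independent. The conditional mean of $(\lambda\cdot e)^2$ given $\varphi$ is therefore
\[
2(e_m\cos\varphi+e_n\sin\varphi)^2+1-r=1+z\cos2\varphi+2e_me_n\sin2\varphi .
\]
After the reweighting, $\varphi$ has density $[1+\kappa(z\cos2\varphi+2e_me_n\sin2\varphi)]/2\pi$. The colors differ when $\varphi$ is within $\theta/2$ of $\pm\pi/2$. Integrating over these two arcs gives Fact 4.

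The first-order effect of $\kappa$ on $d(p,q)$ is governed by the function
\begin{equation}
g(u)=\tan\theta\left[\frac{\cos^2(\theta/2)}{\pi-\theta}-\frac{\sin^2(\theta/2)}{\theta}\right],\qquad u=\cos^2\theta, \label{eq:g}
\end{equation}
extended by continuity to $g(0)=\frac2\pi(1-\frac2\pi)$ and $g(1)=0$. Besides $K$ we need two constants,
\begin{align}
\beta&=g(\tfrac12)=\frac{4(\sqrt2-1)}{3\pi}\approx0.1757977, \label{eq:beta}\\
\alpha&=F'(\tfrac12)=\frac1{\sqrt2}\ln\frac{1+\sqrt2}{\sqrt3}-\beta\approx0.0590095 . \label{eq:alpha}
\end{align}
Let
\[
\Delta(u)=K+\alpha\left(u-\tfrac12\right)-F(u)
\]
be the gap between $F$ and its tangent. The next statement involves one real variable only. We first use it and then prove it.
\begin{enumerate}
\item[Fact 5.] For $0\le u\le1$ we have $\Delta(u)\ge u\,[\beta-g(u)]^2$. Moreover, $\Delta(u)=0$ only at $u=\frac12$.
\end{enumerate}
It lets us replace the relative entropy by a quadratic expression that is exact at the CHSH point.
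\begin{enumerate}
\item[Fact 6.] For $0\le\theta\le\pi$, $|\zeta|\le\frac13$, and $q=(\theta-\zeta\sin\theta)/\pi$,
\begin{equation}
d(p,q)\le K+\alpha\left(c^2-\tfrac12\right)-\beta c\zeta+\tfrac14(c\zeta)^2+0.52\,\zeta^2\sin^2\theta . \label{eq:point}
\end{equation}
\end{enumerate}
For the proof, take $0<\theta<\pi$ and set $v_1=\zeta\sin\theta/\theta$ and $v_2=-\zeta\sin\theta/(\pi-\theta)$. Then $|v_1|,|v_2|\le\frac13$ and
\[
d(p,q)=F(u)-p\ln(1-v_1)-(1-p)\ln(1-v_2).
\]
For $|v|\le\frac13$ we have $-\ln(1-v)\le v+0.65v^2$, because $\sum_{k\ge0}v^k/(k+2)\le9\ln\frac32-3<0.65$. By Eq.~(\ref{eq:g}), the linear terms add up to $-c\zeta g(u)$. The quadratic terms add up to
\[
0.65\,\zeta^2\sin^2\theta\,[T(\theta)+T(\pi-\theta)],\qquad
T(t)=\frac{1-\cos t}{2t^2}\le\frac14-\frac{t^2}{48}+\frac{t^4}{1440}.
\]
With $w=\frac\pi2-\theta$, so that $w^2\le\pi^2/4$, this Taylor bound gives
\[
T(\theta)+T(\pi-\theta)\le\frac12-\frac{\pi^2}{96}+\frac{\pi^4}{11520}
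-w^2\left(\frac1{24}-\frac{\pi^2}{480}-\frac{w^2}{720}\right)<0.41,
\]
since the bracket is positive and the constant is $0.4056\ldots$. Hence
\begin{equation}
d(p,q)\le F(u)-c\zeta g(u)+0.27\,\zeta^2\sin^2\theta . \label{eq:second}
\end{equation}
This also holds at $\theta=0$ and $\theta=\pi$, where both sides vanish. By Fact 5,
\[
c\zeta\,[\beta-g(u)]\le\tfrac14\zeta^2+u\,[\beta-g(u)]^2\le\tfrac14\zeta^2+\Delta(u).
\]
Inserting this in Eq.~(\ref{eq:second}) and writing $\zeta^2=(c\zeta)^2+\zeta^2\sin^2\theta$ proves Fact 6.

To average Eq.~(\ref{eq:point}), we must express it through quantities that belong to Alice alone or to Bob alone. Write $x=x_1e+x_\perp$ and $y=y_1e+y_\perp$ with $x_\perp,y_\perp$ perpendicular to $e$, and define
\[
X=2x_1^2-1,\qquad U=2x_1x_\perp,\qquad Y=2y_1^2-1,\qquad V=2y_1y_\perp .
\]
Then $X^2+|U|^2=Y^2+|V|^2=1$.
\begin{enumerate}
\item[Fact 7.] For every setting pair,
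\[
c^2-\tfrac12\le\tfrac12(XY+U\cdot V),\qquad
cz\ge\tfrac12(X+Y),\qquad
z^2\sin^2\theta\le\tfrac14|U-V|^2 .
\]
\end{enumerate}
For the first inequality, square $c=x_1y_1+x_\perp\cdot y_\perp$ and use $(x_\perp\cdot y_\perp)^2\le(1-x_1^2)(1-y_1^2)$. For the second, note that
\[
1+\tfrac12(X+Y)=x_1^2+y_1^2=(1+c)e_m^2+(1-c)e_n^2=r+cz\le1+cz .
\]
For the third, $\frac12(U-V)$ is the part perpendicular to $e$ of the vector
\[
x_1x-y_1y=(e_n\,m+e_m\,n)\sin\theta .
\]
Its squared length is therefore $(r-4e_m^2e_n^2)\sin^2\theta\ge(r^2-4e_m^2e_n^2)\sin^2\theta=z^2\sin^2\theta$.

We can now prove the Theorem. Let $M_A=\langle xx^T\rangle$ and $M_B=\langle yy^T\rangle$. Their sum is positive semidefinite with trace $2$. Write its largest eigenvalue as $1+s$, so that $s\le1$, and let $e$ be a corresponding unit eigenvector. Both $e$ and $s$ depend only on the design of the device, and not on the settings chosen in any trial.

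Suppose first that $s\le0$, and take $\kappa=0$. Independence gives
\begin{equation}
\langle c^2\rangle=\operatorname{tr}(M_AM_B)
=\tfrac14\operatorname{tr}\big[(M_A+M_B)^2\big]-\tfrac14\operatorname{tr}\big[(M_A-M_B)^2\big]
\le\tfrac12(1+s)\le\tfrac12 . \label{eq:trace}
\end{equation}
By Fact 5,
\begin{equation}
S\le\langle F(c^2)\rangle=K+\alpha\left(\langle c^2\rangle-\tfrac12\right)-\langle\Delta(c^2)\rangle\le K . \label{eq:balanced}
\end{equation}

Suppose next that $s>0$, and take $\kappa=s/3$. Apply Fact 6 with $\zeta=\kappa z$. The function $t\mapsto-\beta\kappa t+\frac14\kappa^2t^2$ is decreasing for $t\le1$, because $\kappa/2\le\frac16<\beta$. Since $\frac12(X+Y)\le cz\le1$, Fact 7 gives
\begin{equation}
d(p,q)\le K+\frac\alpha2(XY+U\cdot V)-\frac{\beta\kappa}2(X+Y)
+\kappa^2\left[\frac{(X+Y)^2}{16}+0.13\,|U-V|^2\right]. \label{eq:split}
\end{equation}
The components of $(M_A+M_B)e=(1+s)e$ along and perpendicular to $e$ say that
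\[
\langle X\rangle+\langle Y\rangle=2s,\qquad\langle U\rangle+\langle V\rangle=0 .
\]
Put $a=|\langle U\rangle|$. By independence,
\[
\langle XY\rangle=\langle X\rangle\langle Y\rangle\le s^2,\qquad
\langle U\cdot V\rangle=-a^2,\qquad
\langle|U-V|^2\rangle=2-\langle X^2+Y^2\rangle+2a^2 .
\]
Because $(X+Y)^2/16\le(X^2+Y^2)/8$ and $\frac18<0.13$, the square bracket in Eq.~(\ref{eq:split}) has average at most $0.26(1+a^2)$. Therefore
\begin{equation}
S\le K+s^2\left(\frac\alpha2-\frac\beta3+\frac{0.26}9\right)
+a^2\left(\frac{0.26\,s^2}9-\frac\alpha2\right)\le K-10^{-4}s^2<K , \label{eq:unbalanced}
\end{equation}
where we used $0.02950<\alpha/2<0.02951$, $\beta/3>0.05859$, and $0.26/9<0.02889$. This proves Eq.~(\ref{eq:main}).

If $S=K$, then Eq.~(\ref{eq:unbalanced}) rules out $s>0$, and equality must hold throughout Eqs.~(\ref{eq:trace}) and (\ref{eq:balanced}). Equality in Eq.~(\ref{eq:trace}) means that $M_A=M_B$ and that every eigenvalue of $M_A+M_B$ is $0$ or $1$. So $M_A=M_B=\frac12\Pi$, where $\Pi$ projects onto a plane, and all the vectors lie in that plane. Equality in Eq.~(\ref{eq:balanced}) means that $c^2=\frac12$ for every setting pair. Fixing one of Bob's vectors confines Alice's to two perpendicular axes, and fixing one of Alice's confines Bob's to their bisectors. Finally, $M_A=M_B=\frac12\Pi$ gives each axis probability $\frac12$. The device is thus a CHSH device. The converse is Eq.~(\ref{eq:chain}) with $n=2$.

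It remains to prove Fact 5. Define
\[
\Phi(u)=\frac{\Delta(u)}{(u-\frac12)^2},\qquad\gamma(u)=\frac{\beta-g(u)}{u-\frac12},
\]
where both singularities at $u=\frac12$ are removable. It suffices to show that $\Phi(u)>u\gamma(u)^2$ on $[0,1]$. We will show that $\Phi$ and $\gamma$ are positive and increasing, after which eight evaluations settle the inequality on the whole interval.

With $\ell=\frac2\pi\arcsin c=1-2\theta/\pi$, Eqs.~(\ref{eq:F}) and (\ref{eq:g}) become
\begin{equation}
F=\sum_\pm\frac{1\pm c}2\big[\ln(1\pm c)-\ln(1\pm\ell)\big],\qquad
g=\frac{\sqrt{1-c^2}}{\pi c}\left[\frac{1+c}{1+\ell}-\frac{1-c}{1-\ell}\right]. \label{eq:complex}
\end{equation}
On the complex $c$ plane cut along $(-\infty,-1]$ and $[1,\infty)$, the function $\ell$ is analytic and odd, with $|\operatorname{Re}\ell|<1$. Using principal branches, both expressions are therefore analytic and even in $c$ there. So $F$, $g$, and $\Phi$ are analytic in $u=c^2$ off the cut $[1,\infty)$. They extend continuously to each side of the cut, including its endpoint. At infinity $|\ell|$ grows like $\ln|u|$, so $F$ and $g$ are $O(|u|^{1/2}\ln|u|)$ and $\Phi=O(1/|u|)$. Wrapping Cauchy's contour around the cut shows that the coefficient of $u^k$ in the Taylor series about $0$ is
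\begin{equation}
H_k=\frac1\pi\int_1^\infty\frac{\operatorname{Im}H(t+i0)}{t^{k+1}}\,dt , \label{eq:cauchy}
\end{equation}
for $H=g$ when $k\ge1$, and for $H=\Phi$ when $k\ge0$.

On the upper side of the cut put $t=\cosh^2\tau$ with $\tau>0$. There $c=\cosh\tau$, $\ell=1+2i\tau/\pi$, and $\sqrt{1-c^2}=-i\sinh\tau$. The arguments of $1-c$, $1-\ell$, and $1+\ell$ are $-\pi$, $-\pi/2$, and $\arctan(\tau/\pi)$, respectively. Equation~(\ref{eq:complex}) then gives
\begin{align}
\operatorname{Im}g&=-\frac{\pi\tanh\tau\,\cosh^2(\tau/2)}{\pi^2+\tau^2}, \label{eq:Img}\\
\operatorname{Im}F&=\frac\pi2\cosh^2(\tau/2)\,\chi(\tau),\qquad
\chi(\tau)=\tanh^2\frac\tau2-\frac2\pi\arctan\frac\tau\pi . \label{eq:ImF}
\end{align}
By Eqs.~(\ref{eq:cauchy}) and (\ref{eq:Img}), $g_k<0$ for all $k\ge1$. Hence
\[
\gamma(u)=\sum_{k\ge1}|g_k|\,\frac{u^k-2^{-k}}{u-\frac12}
\]
is a sum of polynomials with positive coefficients. It is positive and increasing on $[0,1)$, and by continuity on $[0,1]$.

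For $\Phi$ we need to know that $\chi$ changes sign exactly once, from negative to positive. There are three ranges to consider. In the first two we use $\tanh^2(\tau/2)\ge\tau^2/(4+\tau^2)$, which follows from $\sinh(\tau/2)\ge\tau/2$.
\begin{enumerate}
\item[(i)] For $\tau\ge3$, the inequality $\arctan v\ge v/(1+v^2)$ for $v\ge0$ gives
\[
1-\frac2\pi\arctan\frac\tau\pi=\frac2\pi\arctan\frac\pi\tau\ge\frac{2\tau}{\tau^2+\pi^2}>\frac4{4+\tau^2},
\]
so $\chi>0$. The last step says that $\tau^3-2\tau^2+4\tau>2\pi^2$, whose left side is increasing and equals $21$ at $\tau=3$.
\item[(ii)] For $1.2\le\tau\le3$ we have $\pi^2\tau>8+2\tau^2$, since this holds at both endpoints and the right side is convex. Thus $\tau^2/(4+\tau^2)>2\tau/\pi^2\ge\frac2\pi\arctan(\tau/\pi)$, and again $\chi>0$.
\item[(iii)] For $0\le\tau\le1.2$ put $h=\tanh(\tau/2)$. Then $h^2<0.29$, so $(h^2)''=\frac12(1-h^2)(1-3h^2)>0$. The arctangent is concave here, so $\chi$ is strictly convex. Since $\chi(0)=0$, $\chi'(0)<0$, and $\chi(1.2)>0$, it has exactly one positive zero in this range.
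\end{enumerate}
It follows that $\operatorname{Im}\Phi(t+i0)=-\operatorname{Im}F(t+i0)/(t-\frac12)^2$ is positive for $1<t<t_0$ and negative for $t>t_0$, for some $t_0>1$. By Eq.~(\ref{eq:cauchy}),
\[
t_0^k\,\Phi_k-\Phi_0=\frac1\pi\int_1^\infty\operatorname{Im}\Phi(t+i0)\left[\left(\frac{t_0}t\right)^k-1\right]\frac{dt}t\ge0,
\]
because the integrand is nonnegative. But $\Phi_0=\Phi(0)=4K-2\alpha>0.0102$. So every Taylor coefficient of $\Phi$ is positive, and $\Phi$ is positive and increasing on $[0,1]$.

\begin{table}
$$
\begin{array}{|c|ccc|c|c|}
\hline
\theta & u & F(u) & g(u) & \mbox{Lower bound on }\Phi & \mbox{Upper bound on }u\gamma^2\\
\hline
90^\circ   & 0        & 0        & 0.231335 & 0.010 & 0\\
50^\circ   & 0.413176 & 0.026809 & 0.187523 & 0.018 & 0.008\\
36^\circ   & 0.654508 & 0.040461 & 0.151058 & 0.030 & 0.017\\
30^\circ   & 0.750000 & 0.044358 & 0.131895 & 0.039 & 0.024\\
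22.5^\circ & 0.853553 & 0.045864 & 0.104803 & 0.056 & 0.035\\
15^\circ   & 0.933013 & 0.041592 & 0.074022 & 0.085 & 0.052\\
7.5^\circ  & 0.982963 & 0.028372 & 0.039239 & 0.137 & 0.079\\
0^\circ    & 1        & 0        & 0        & 0.246 & 0.124\\
\hline
\end{array}
$$
\caption{{\bf The Eight Evaluations Needed for Fact 5.} The values of $u$, $F$, and $g$ follow directly from Eqs.~(\ref{eq:F}) and (\ref{eq:g}) and are given to within $10^{-6}$. Errors of that size do not affect the last two columns. Each entry in the last column is smaller than the bound on $\Phi$ one row above it.}
\label{tab:values}
\end{table}

Now let $u_j<u_{j+1}$ be the values of $u$ in two consecutive rows of Table~\ref{tab:values}. For every $u$ between them, monotonicity and the table give
\[
u\,\gamma(u)^2\le u_{j+1}\,\gamma(u_{j+1})^2<\Phi(u_j)\le\Phi(u).
\]
These seven intervals cover $[0,1]$. This proves Fact 5 and completes the proof of the Theorem.

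The bound $S\le K$ extends at once in two directions. First, it holds for any quantum state in any dimension, provided each measurement has two equally likely outcomes and the settings are independent. After purifying the state to $\psi$ and dilating the measurements, each setting is a $\pm1$ observable $A$ or $B$, and Alice's observables commute with Bob's. As Tsirelson observed \cite{Tsirelson}, $A\psi$ and $B\psi$ are then unit vectors whose inner product is real and equals the correlation. Regarded as real vectors, they give Eq.~(\ref{eq:QM}) for some $N$, and the Theorem holds for every $N$.

Second, it holds when a singlet measurement consists of choosing a spin direction at random locally and then processing the outcome locally. This includes lossy detectors and every two-outcome qubit POVM. Apply the Theorem with the random directions counted as part of the settings, and then apply the same local processing to the instruction sets. The resulting model is still locally real, and the relative entropy cannot have increased.

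In conclusion, instruction sets fail for the Mermin device, as Stuckey, McDevitt, and Silberstein maintain against Lad, but there is an exact limit to how badly they can be made to fail. However many magnet directions Alice and Bob use, and whatever probabilities they give them, independent choices yield at most $0.0463$ bits of evidence per singlet against the explicit instruction sets of Eq.~(\ref{eq:tilt}). Reweighted by Eq.~(\ref{eq:reweight}), those same instruction sets reproduce QM exactly with at most $0.0463$ bits of superdeterminism. Among ideal spin experiments, only CHSH reaches this limit.

\end{document}
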